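\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\mathsf T}
\newcommand{\symdiff}{\mathbin{\triangle}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Fano framework for binary delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Jin and Yan labelled seven properties of a binary delta-matroid by the
points of the Fano plane and proved that those which hold form a projective
subspace. We give a short proof of their theorem, including its description
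of each property by circuit parities. We represent the delta-matroid by an
isotropic system, that is, a self-dual subspace $L$. Evenness then says that
one quadratic form vanishes on $L$, and bipartiteness says that one vector
belongs to $L$. For ribbon graphs, the equivalence of the seventh property
with bipartiteness of the medial graph becomes a degree count.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Bouchet's delta-matroids \cite{Bouchet1987,Bouchet1989} play the same role
for embedded graphs that matroids play for abstract graphs, and theorems on
embeddings often have delta-matroid versions \cite{CMNR}. Dunshee and
Ellingham \cite{DE} placed seven properties of an embedded graph at the
points of the Fano plane in such a way that any two on a line force the
third. They asked whether this structure persists for delta-matroids.

Part of one line was already known. Write $D^*$ and $D^+$ for the twist and
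the loop complementation of $D$ on its whole ground set, with superscripts
read from left to right. That $D$ is bipartite exactly when $D^+$ is even
was shown for binary matroids by Brijder and Hoogeboom \cite{BHQuaternary},
and for even binary delta-matroids by Yan and Jin \cite{YanJin}. Li, Jin and
Yan \cite{LJY} then answered the question for all binary delta-matroids.
They used the tight $3$-matroid $Z_3(D,\tau)$, whose ground set is
partitioned by $\tau=(T_1,T_2,T_3)$, and the parities
\[
p_i(C)=|C\cap T_i|\pmod 2.
\]
Their theorem says that each property in Table~\ref{tab:dictionary} holds if
and only if the sum beside it vanishes on every circuit of $Z_3(D,\tau)$.
The labels of the properties that hold, together with $000$, therefore form
a subspace of $\Ftwo^3$.

\begin{table}[ht]
\centering
\caption{The dictionary of Li, Jin and Yan.}\label{tab:dictionary}
\begin{tabular}{cll}
\toprule
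$\beta$ & Property & $\beta_1p_1+\beta_2p_2+\beta_3p_3$\\
\midrule
$001$ & $D$ is even & $p_3$\\
$010$ & $D^{+}$ is even & $p_2$\\
$011$ & $D$ is bipartite & $p_2+p_3$\\
$100$ & $D^{*+}$ is even & $p_1$\\
$101$ & $D^{*}$ is bipartite & $p_1+p_3$\\
$110$ & $D^{+*}$ is bipartite & $p_1+p_2$\\
$111$ & $D$ is $Z_3$-bipartite & $p_1+p_2+p_3$\\
\bottomrule
\end{tabular}
\end{table}

The substance of the theorem lies in rows $001$ and $011$. In \cite{LJY},
row $001$ is deduced from Bouchet's description of evenness by tightness and
from Brijder's theorem on orienting transversals
\cite[Theorem~6.9]{Brijder}, which goes back to \cite{Bouchet1991}. For row
$011$, the authors twist by a smallest feasible set, put the resulting
matrix in block form and extract a representation of the lower matroid. They
turn bipartiteness into a condition on column sums, and then prove the two
implications by separate calculations in a sheltering matroid.

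We replace these arguments by working in the span $L$ of the circuits, which
satisfies $L=L^\perp$ for a natural bilinear form. Row $001$ reduces to the
identity $y^{\tr}Ay=\sum_eA_{ee}y_e$ for a symmetric binary matrix $A$. Row
$011$ becomes the chain
\[
D\text{ is bipartite}
\iff T_1\in L
\iff T_1\in L^\perp
\iff p_2+p_3\text{ vanishes on }L,
\]
which involves no matrix and no choice of a feasible set. Besides elementary
linear algebra, we use only duality of binary matroids and the uniqueness
statement by which $Z_3(D,\tau)$ is defined.

The space $L$ is an isotropic system in the sense of Bouchet
\cite{BouchetIso,Bouchet1988}. The correspondence between isotropic systems,
binary delta-matroids and tight $3$-matroids is known
\cite{Bouchet1997,BH2014,BrijderTraldi,Traldi}, and we reprove the two
lemmas that we need from it. The use of three parities and their
permutations is taken from \cite{DE,LJY}. Our contribution is the shorter
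derivation of the two parity criteria and of the statement on medial graphs.

Section~\ref{sec:prelim} contains the definitions and the two lemmas. The
parity criteria are proved in Section~\ref{sec:parity}, and the theorem in
Section~\ref{sec:fano}. Section~\ref{sec:ribbon}, which is not needed for
the theorem, treats ribbon graphs.

\section{Preliminaries}\label{sec:prelim}

Throughout, $E$ is a set of $n$ elements and all linear algebra is over
$\Ftwo$. Subsets of $E$ are identified with their incidence vectors.

\subsection{Binary matroids and cycle spaces}

Every subspace $W$ of $\Ftwo^E$ is the \emph{cycle space} of a binary
matroid $M$, in which a set is independent if it contains no nonempty member
of $W$. The members of $W$ are the disjoint unions of circuits of $M$, and
the dual matroid $M^*$ has cycle space $W^\perp$ \cite[Chapter~9]{Oxley}. A
matroid is \emph{bipartite} if it has no circuit of odd size. Thus $M^*$ is
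bipartite exactly when the all-ones vector is orthogonal to $W^\perp$. This
is Welsh's criterion \cite{Welsh}:
\begin{equation}\label{eq:welsh}
M^*\text{ is bipartite}\iff E\in W.
\end{equation}

\subsection{Delta-matroids and vertex flips}

Let $D=(E,\cF)$, where $\cF$ is a nonempty family of subsets of $E$, called
\emph{feasible}. The \emph{twist} by $Y\subseteq E$ and the \emph{loop
complementation} at $e\in E$ are
\begin{align*}
D*Y&=\bigl(E,\{F\symdiff Y:F\in\cF\}\bigr),\\
D+e&=\bigl(E,\cF\symdiff\{F\cup\{e\}:F\in\cF,\ e\notin F\}\bigr).
\end{align*}
We put $D^*=D*E$, and obtain $D^+$ by applying $+e$ once for each $e\in E$.

For a symmetric $E\times E$ matrix $A$, the feasible sets of $D(A)$ are the
sets $F$ whose principal submatrix $A[F]$ is nonsingular, including
$F=\varnothing$. A \emph{binary delta-matroid} is a twist of some $D(A)$. It
is \emph{even} if the sizes of its feasible sets are congruent modulo $2$.
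Its feasible sets of least size are the bases of the \emph{lower matroid}
$D_{\min}$, and $D$ is \emph{bipartite} if $D_{\min}$ is.

\subsection{The tight $3$-matroid $Z_3(D,\tau)$}

Let $U$ be a disjoint union of $3$-element sets $\omega_e$, $e\in E$. A
subset of $U$ is a \emph{subtransversal} if it meets each $\omega_e$ at most
once, and a \emph{transversal} if it meets each exactly once. A
\emph{transversal triple} is an ordered partition $\tau=(T_1,T_2,T_3)$ of
$U$ into transversals. Given $\tau$, write $e_i$ for the element of
$\omega_e\cap T_i$, and put
\[
B_\tau(F)=\{e_1:e\notin F\}\cup\{e_2:e\in F\}\qquad(F\subseteq E).
\]
The triple $\tau*Y$ arises by exchanging $e_1$ and $e_2$ for all $e\in Y$,
and $\tau+Y$ by exchanging $e_2$ and $e_3$ for all $e\in Y$.

\begin{definition}[\cite{Bouchet1997}]
A \emph{$3$-matroid} $Z$ on $U$ is given by a family of subtransversals,
called \emph{independent}, with the following properties.
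\begin{itemize}
\item[(Z1)] The independent subsets of any transversal are the independent
sets of a matroid.
\item[(Z2)] If $I$ is independent and misses $\omega_e$, then $I\cup\{u\}$
is dependent for at most one $u\in\omega_e$.
\end{itemize}
\end{definition}

We call $Z$ \emph{tight} if there is exactly one such $u$ in (Z2) whenever
$|I|=n-1$. The \emph{circuits} of $Z$ are its minimal dependent
subtransversals. Let $D_{Z,\tau}$ be the set system on $E$ in which $F$ is
feasible when $B_\tau(F)$ is independent. Adding one element at a time by
(Z2), we see that
\begin{equation}\label{eq:extend}
\text{each independent $I\subseteq T_1\cup T_2$ lies in an independent
$B_\tau(F)$.}
\end{equation}

For a binary delta-matroid $D$, one defines $Z_3(D,\tau)$ as the unique
tight $3$-matroid $Z$ with $D_{Z,\tau}=D$; for uniqueness see
\cite[Theorem~13]{BH2014}. Following \cite{LJY}, we call $D$
\emph{$Z_3$-bipartite} if $Z_3(D,\tau)$ has no circuit of odd size.

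\subsection{Isotropic systems}

Given $\tau$, encode a subtransversal $C$ as a vector
$(x,y)\in\Ftwo^E\times\Ftwo^E$, where
\[
(x_e,y_e)=(0,0),\ (1,0),\ (0,1),\ (1,1)
\quad\text{for}\quad
C\cap\omega_e=\varnothing,\ \{e_1\},\ \{e_2\},\ \{e_3\},
\]
respectively. The subtransversals become a vector space of dimension $2n$,
with the nondegenerate bilinear form
\[
\langle(x,y),(x',y')\rangle=x\cdot y'+y\cdot x'.
\]
Neither the sum nor the form depends on $\tau$. Indeed, within each
$\omega_e$, equal elements cancel and distinct elements add up to the third.
Also, $\langle C,C'\rangle$ counts, modulo $2$, the sets $\omega_e$
containing two elements of $C\cup C'$.

\begin{definition}[\cite{BouchetIso}]
An \emph{isotropic system} is a subspace $L$ of this space with $L=L^\perp$.
In particular, $\dim L=n$.
\end{definition}

Declare a subtransversal independent in $Z(L)$ if it contains no nonempty
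member of $L$, and abbreviate $D_{Z(L),\tau}$ to $D_{L,\tau}$.

\begin{lemma}\label{lem:tight}
Let $L$ be an isotropic system.
\begin{itemize}
\item[\textup{(a)}] $Z(L)$ is a tight $3$-matroid. Its circuits belong to
$L$, and each member of $L$ is a disjoint union of circuits.
\item[\textup{(b)}] $D_{L,\tau*e}=D_{L,\tau}*e$ and
$D_{L,\tau+e}=D_{L,\tau}+e$ for all $e\in E$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On the subsets of a transversal $T$, addition is symmetric difference.
So the members of $L$ inside $T$ form the cycle space of a binary matroid.
This gives (Z1) and the claims about circuits.

Let $I$ be independent and miss $\omega_e$. If $I\cup\{u\}$ and
$I\cup\{u'\}$ were dependent for distinct $u,u'\in\omega_e$, they would
contain members $C\ni u$ and $C'\ni u'$ of $L$, and then
$\langle C,C'\rangle=1$. This proves (Z2). If $|I|=n-1$, the subtransversals
inside $I\cup\omega_e$ form a subspace of dimension $n+1$, which must meet
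$L$ nontrivially. Hence $Z(L)$ is tight.

(b) The first identity holds because
$B_{\tau*e}(F)=B_\tau(F\symdiff\{e\})$. For the second, let $e\notin F$ and
$I=B_\tau(F)\setminus\omega_e$. By (a), none or two of the three sets
$I\cup\{e_i\}$ are independent. So
$B_{\tau+e}(F\cup\{e\})=I\cup\{e_3\}$ is independent if and only if exactly
one of $F$ and $F\cup\{e\}$ is feasible in $D_{L,\tau}$. Together with
$B_{\tau+e}(F)=B_\tau(F)$, this is the rule for loop complementation.
\end{proof}

\begin{lemma}\label{lem:matrix}
For an $E\times E$ matrix $A$, the subspace $L_A=\{(Ay,y):y\in\Ftwo^E\}$ is
an isotropic system if and only if $A$ is symmetric, and then
$D_{L_A,\tau}=D(A)$.
\end{lemma}

\begin{proof}
From $\langle(x,z),(Ay,y)\rangle=(x+A^{\tr}z)\cdot y$ we get
$L_A^\perp=L_{A^{\tr}}$, which gives the first claim. The subtransversal
$(Ay,y)$ lies inside $B_\tau(F)$ exactly when $y$ vanishes outside $F$ and
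$Ay$ vanishes on $F$. Such a $y\neq0$ exists if and only if $A[F]$ is
singular.
\end{proof}

\section{Circuit-parity characterizations}\label{sec:parity}

In this section $L$ is any isotropic system, $\tau$ is any transversal
triple, and $D=D_{L,\tau}$. The parities $p_i$ are additive on disjoint
unions. By Lemma~\ref{lem:tight}(a), a sum of them therefore vanishes on all
circuits of $Z(L)$ if and only if it vanishes on $L$.

\subsection{Evenness}

\begin{theorem}\label{thm:even}
$D$ is even if and only if $p_3$ vanishes on $L$.
\end{theorem}

\begin{proof}
By \eqref{eq:extend} there is a feasible set $F$. Replacing $\tau$ by
$\tau*F$ affects neither $T_3$ nor evenness, so we may assume that $T_1$ is
independent. Then $(x,y)\mapsto y$ is injective on $L$, hence bijective onto
$\Ftwo^E$, and so $L=L_A$ for some $A$. By Lemma~\ref{lem:matrix}, $A$ is
symmetric and $D=D(A)$. Since the off-diagonal terms cancel in pairs,
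\[
p_3(Ay,y)=y^{\tr}Ay=\sum_{e\in E}A_{ee}y_e.
\]
Thus $p_3$ vanishes on $L$ exactly when $A$ has zero diagonal. In that case
every principal submatrix is alternating and so has even rank, whence $D$ is
even. If instead $A_{ee}=1$, then $\varnothing$ and $\{e\}$ are both
feasible, and $D$ is not even.
\end{proof}

\subsection{Bipartiteness}

\begin{theorem}\label{thm:bipartite}
$D$ is bipartite if and only if $p_2+p_3$ vanishes on $L$.
\end{theorem}

\begin{proof}
Let $M$ be the binary matroid on $E$ with cycle space $\{x:(x,0)\in L\}$.
Thus $J$ is independent in $M$ exactly when $\{e_1:e\in J\}$ is independent
in $Z(L)$. The complement of a feasible set is therefore independent in $M$.
By \eqref{eq:extend}, every basis of $M$ is contained in such a complement,
and so equals it. Hence the smallest feasible sets are the complements of
the bases of $M$, that is, $D_{\min}=M^*$.

By \eqref{eq:welsh}, $D$ is bipartite if and only if $T_1\in L$. The theorem
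follows, because $L=L^\perp$ and $\langle T_1,C\rangle=p_2(C)+p_3(C)$.
\end{proof}

\section{The Fano framework}\label{sec:fano}

\begin{theorem}[Li, Jin and Yan \cite{LJY}]\label{thm:fano}
Let $D$ be a binary delta-matroid. For each nonzero $\beta\in\Ftwo^3$, the
property labelled $\beta$ in Table~\ref{tab:dictionary} holds if and only if
\begin{equation}\label{eq:parity}
\beta_1p_1(C)+\beta_2p_2(C)+\beta_3p_3(C)=0
\quad\text{for all circuits $C$ of $Z_3(D,\tau)$.}
\end{equation}
Consequently, the labels of the properties that hold are the nonzero vectors
of a subspace of $\Ftwo^3$.
\end{theorem}

\begin{proof}
Write $D=D(A)*Y$, and form $L=L_A$ in the coordinates given by $\tau*Y$.
Lemmas~\ref{lem:tight} and~\ref{lem:matrix} give $D_{L,\tau}=D(A)*Y=D$, and
so $Z_3(D,\tau)=Z(L)$. By Lemma~\ref{lem:tight}(b), the same $L$ yields
$D^+$, $D^{*+}$, $D^*$ and $D^{+*}$ when $\tau$ is replaced by
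\[
(T_1,T_3,T_2),\quad(T_2,T_3,T_1),\quad(T_2,T_1,T_3)
\quad\text{and}\quad(T_3,T_1,T_2),
\]
respectively. Theorem~\ref{thm:even}, applied to $\tau$ and the first two of
these triples, gives rows $001$, $010$ and $100$.
Theorem~\ref{thm:bipartite}, applied to $\tau$ and the last two, gives rows
$011$, $101$ and $110$. Row $111$ is the definition of $Z_3$-bipartiteness.
Finally, \eqref{eq:parity} is a homogeneous linear system in $\beta$, so its
solutions form a subspace.
\end{proof}

The list of subspaces of $\Ftwo^3$ now gives the consequences recorded in
\cite{LJY}.

\begin{corollary}
The number of the seven properties that hold for a binary delta-matroid is
$0$, $1$, $3$ or $7$. Two properties on a Fano line force the third, and
three noncollinear properties force all seven.
\end{corollary}

\section{The ribbon-graphic specialization}\label{sec:ribbon}

Li, Jin and Yan identify property $111$ for ribbon graphs by means of Euler
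tours, interlacement graphs and the transition matroid
\cite[Section~5]{LJY}. Bouchet's isotropic system of a $4$-regular graph
\cite{BouchetIso} gives a more direct argument. We include its construction
in the proof.

\subsection{The medial graph and transitions}

Let $G$ be a connected ribbon graph with edge set $E\neq\varnothing$. In its
binary delta-matroid $D(G)$, a set $F$ is feasible when the ribbon subgraph
$(V(G),F)$ has one boundary component \cite{Bouchet1989,CMNR}. The
\emph{medial graph} $G_m$ has a vertex $v_e$ for each $e\in E$ and an edge
for each corner of $G$. It is connected and $4$-regular.

Let $\omega_e$ consist of the three \emph{transitions} at $v_e$, that is,
the ways to split its four half-edges into two pairs. A transversal then
decomposes $G_m$ into closed trails. Choose $\tau$ so that $e_1$ follows the
boundary when $e$ is deleted and $e_2$ follows it when $e$ is kept. The
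closed trails of $B_\tau(F)$ then trace the boundary components of
$(V(G),F)$.

\subsection{Bipartiteness of the medial graph}

\begin{theorem}[\cite{LJY}]
$D(G)$ is $Z_3$-bipartite if and only if $G_m$ is bipartite.
\end{theorem}

\begin{proof}
Let $W$ be the cycle space of $G_m$, which has dimension $2n-n+1=n+1$. For
$Q\in W$, let $s(Q)$ consist of one transition at each vertex of degree $2$
in $Q$, namely the one that pairs the two half-edges of $Q$.

At a vertex $v_e$, the even sets of half-edges, taken modulo
complementation, form a copy of $\Ftwo^2$ whose nonzero vectors are the
transitions. Two even sets have odd intersection exactly when they represent
two different transitions. Hence $s$ is linear, and counting common
half-edges gives
\[
\langle s(Q),s(Q')\rangle\equiv2|Q\cap Q'|\equiv0\pmod2.
\]
As $G_m$ is connected, $\ker s=\{\varnothing,E(G_m)\}$. So $L=s(W)$ has
dimension $n$ and is an isotropic system.

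A transversal $T$ contains $s(Q)$ if and only if $Q$ is a union of closed
trails of $T$. Thus $T$ is independent exactly when it has a single closed
trail. It follows that $D_{L,\tau}=D(G)$ and $Z(L)=Z_3(D(G),\tau)$.

If $Q$ has $k$ vertices of degree $4$, summing its degrees gives
$2|Q|=2|s(Q)|+4k$, and so
\[
|Q|\equiv|s(Q)|\pmod2.
\]
Hence all members of $L$ have even size if and only if all members of $W$
do. The former condition is $Z_3$-bipartiteness by
Lemma~\ref{lem:tight}(a), and the latter is bipartiteness of $G_m$.
\end{proof}

\end{document}
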